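\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\bo}{{\bf o}}
\newcommand{\bt}{{\bf t}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\kar}{\operatorname{char}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Hochschild cohomology and support varieties \dots]
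{Hochschild cohomology and support varieties for symmetric special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every symmetric special biserial algebra satisfies the finiteness
conditions for support varieties, answering a question of Schroll and Snashall.
In infinite representation type we find the dimensions of all the Hochschild
cohomology groups, in any characteristic, and in the non-domestic case we
determine the ring modulo nilpotence. The calculation allows arbitrary scalars
in the socle relations, and gives a tame selfinjective algebra for which this
ring is not finitely generated. We then prove that the ring has Krull dimension
at most 2 for every tame algebra.
\end{abstract}


\maketitle

\section*{Introduction}

\parskip7pt
\parindent0pt

Over an algebraically closed field, the symmetric special biserial algebras are
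the Brauer graph algebras (see \cite[Theorem 2.6]{ESk}). Among them are the
blocks with cyclic defect groups, the group algebras of dihedral 2-groups in
characteristic 2, and the tame blocks of Hecke algebras of type $A$. Schroll and
Snashall \cite{SchSn} proved that the Hochschild cohomology ring modulo
nilpotence of a tame Hecke algebra is finitely generated of Krull dimension 2.
They asked whether this ring is finitely generated of Krull dimension at most 2
for every symmetric special biserial algebra. The ring matters because its
spectrum carries the support varieties of \cite{SS}. These behave like the
varieties of modules over a finite group when the stronger conditions {\bf Fg1.}
and {\bf Fg2.} of \cite{EHSST} hold. Erdmann \cite{E} asked whether those
conditions hold whenever the Brauer graph is a tree, with arbitrary
multiplicities.

Hochschild cohomology has been calculated in all degrees for a number of
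families. These include Brauer tree algebras \cite{EH}, tame blocks of group
algebras \cite{Holm, SW}, tame Hecke algebras \cite{ErSch, SchSn}, and algebras
whose Brauer graph is a cycle \cite{BGMS, ST}. The finiteness conditions were
decided for weakly symmetric algebras with radical cube zero in \cite{ESo}. For
general Brauer graphs, the results known to us concern low degrees: see
\cite{CSS} for the first cohomology group, and the recent paper \cite{LWX} for
the second when the graph is bipartite.

Here we treat all Brauer graphs, all degrees and all characteristics. We prove in
Corollary~\ref{cor:ssb} that every symmetric special biserial algebra satisfies
{\bf Fg1.} and {\bf Fg2.}, so both questions have a positive answer. In
Theorem~\ref{series} we give the dimension of every Hochschild cohomology group
when the algebra is of infinite type. In Theorem~\ref{ring} we determine the ring
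modulo nilpotence, apart from two families of domestic algebras. For a bipartite
graph it is
$$K[w, x_F \mid F \mbox{ a face}]/(x_Fx_{F'} \mid F \neq F'),$$
where $w$ has degree 2 and the degree of $x_F$ is the perimeter of $F$.

We also find how far the two halves of the question of \cite{SchSn} extend. Our
calculation allows arbitrary non-zero scalars in the socle relations, and
Corollary~\ref{cor:criterion} says exactly when finite generation survives. In
particular there is a 16-dimensional weakly symmetric special biserial algebra
whose Hochschild cohomology ring modulo nilpotence is not finitely generated. The
first counterexample to the finiteness conjecture of \cite{SS} is due to Xu
\cite{Xu}, and Wang and Zhou \cite{WZ} have recently found a symmetric one; their
algebras are wild, whereas ours is tame. The bound on the Krull dimension, on the
other hand, holds for every tame algebra (Theorem~\ref{Krull}). For selfinjective
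algebras satisfying the finiteness conditions this bound follows from
\cite{BS, FW}.

The proofs use several existing ideas. We present the algebra as a quotient of a
graph order \cite{KR, Gn}, and compare the two rings by a change of rings
sequence of the kind used for hypersurfaces in \cite{Gu}. The cochains of the
order are handled as for gentle algebras in \cite{RR}. The classes $x_F$ were
suggested by the higher products in \cite{OZ}. The step which makes the
comparison computable is to split the cohomology over the conjugacy classes of an
orbifold fundamental group, as is done for a finite group in \cite{SW}. Each
summand is then controlled by a single linear map.

Section~\ref{resolution} sets up the change of rings and the splitting, and
section~\ref{groups} calculates the cohomology groups. The finiteness conditions
are proved in section~\ref{fg}. Section~\ref{nilpotence} describes the ring
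modulo nilpotence, and ends with the result on arbitrary tame algebras.

\smallskip

Throughout, $K$ is an algebraically closed field. Let $\Q$ be a finite connected
quiver in which each vertex is the origin of two arrows and the terminus of two
arrows. Paths are composed from left to right, and an arrow $\alpha$ runs from
$\bo(\alpha)$ to $\bt(\alpha)$. Let $\bar\alpha$ be the other arrow with origin
$\bo(\alpha)$. Fix a permutation $g$ of the arrows with
$\bo(g\alpha) = \bt(\alpha)$, and put $f\alpha = \overline{g\alpha}$. A
\emph{$g$-path} is a trivial path or a path
$\alpha\,g\alpha \cdots g^{n-1}\alpha$, and \emph{$f$-paths} are defined
likewise. Let $\cV$ and $\cF$ be the sets of orbits of $g$ and $f$. They are the
vertices and the faces of the Brauer graph, whose edges are the $s$ vertices of
$\Q$. Let $C_\alpha$ and $D_\alpha$ be the cycles which begin with $\alpha$ and
go once round its $g$-orbit and its $f$-orbit respectively.

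Choose integers $m_v \geq 1$ for $v \in \cV$ and scalars $c_\alpha \in K^*$, and
put $B_\alpha = C_\alpha^{m_v}$ for $\alpha \in v$. We define
$$\cO = K\Q/\langle \alpha\,f\alpha \mid \alpha \mbox{ an arrow}\rangle, \qquad
z = \sum_\alpha c_\alpha B_\alpha, \qquad A = \cO/\langle z\rangle.$$
The algebras $A$ are weakly symmetric and special biserial, and are those studied
in \cite{E}. By \cite[Theorem 2.6]{ESk}, every basic indecomposable symmetric
special biserial algebra other than $K$ is of this form with
$c_\alpha = -c_{\bar\alpha} = \pm1$. Put
$$\chi = \sum_{v \in \cV} \frac{1}{m_v} - s.$$
Then $\chi > 0$ exactly when the graph is a tree with at most one $m_v > 1$. In
that case $A$ is a Brauer tree algebra, since on a tree the scalars can be
removed \cite[Section 4]{E}; otherwise $A$ has infinite type. We have $\chi = 0$
in two cases, the domestic ones: the graph has a unique cycle and all $m_v = 1$,
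or it is a tree with two multiplicities equal to 2 and the others equal to 1. We
write $\N$ for the ideal of $\HH^*(A)$ generated by the homogeneous nilpotent
elements.

\section{A bimodule resolution and a change of rings}\label{resolution}

The $g$-paths form a basis of $\cO$. If $p$ is a $g$-path beginning with $\alpha$
then $zp = c_\alpha B_\alpha p$. Using this and its analogue on the other side,
we see that $z$ is not a zero divisor, and that $za = \sigma(a)z$ for all
$a \in \cO$. Here $\sigma$ is the automorphism which fixes the vertices and has
$$\sigma(\alpha) = \sigma_\alpha\alpha, \qquad \sigma_\alpha = c_\alpha/c_{g\alpha}.$$
It fixes each $C_\alpha$, and hence $z$. Let $I = z\cO = \cO z$.

Let $r$ be the least positive integer $j$ for which the equations
\begin{equation}\label{mu}
\mu_{\bt(\alpha)} = \sigma_\alpha^j\,\mu_{\bo(\alpha)} \qquad (\alpha \mbox{ an arrow})
\end{equation}
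have a non-zero solution, or $r = \infty$ if there is none. For
$j \in \mathbb Z$ let $\epsilon_j$ be the dimension of the solution space. Thus
$\epsilon_j = 1$ if $r$ divides $j$ (for $r = \infty$ this means $j = 0$), and
$\epsilon_j = 0$ otherwise. A non-zero solution vanishes nowhere.

For $F \in \cF$ put $q_F = \prod_{\alpha \in F}\sigma_\alpha$, and let
$r_F \leq \infty$ be its multiplicative order. If $r$ is finite then $r_F$
divides $r$. Let $b_F \leq \infty$ be the least $b \geq 1$ with
$q_F^b = 1 = (-1)^{b|F|}$ in $K$, and put $n_F = b_F|F|$. In the symmetric case
$c_\alpha = -c_{\bar\alpha} = \pm 1$ we have $q_F = (-1)^{|F|}$; moreover $r = 1$
if $\kar K = 2$ or the Brauer graph is bipartite, and $r = 2$ otherwise.

To record twists, we adjoin to $\cO$ and to $A$ an invertible variable $y$ with
$ya = \sigma(a)y$, and let $\sigma$ fix $y$. For an $A$-$A$-bimodule $M$ we write
$My^j = M \otimes_A Ay^j$. The map $az \mapsto ay$ identifies $I/I^2$ with $Ay$.
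The element $\pi = zy^{-1}$ is central and gives exact sequences of bimodules
\begin{equation}\label{bock}
0 \to \cO y^{j+1} \stackrel{\pi}{\longrightarrow} \cO y^j \to Ay^j \to 0.
\end{equation}
Let $\beta : \HH^n(\cO, Ay^j) \to \HH^{n+1}(\cO, \cO y^{j+1})$ be the connecting
map.

Since $\cO$ is a quadratic monomial algebra, it has the following projective
bimodule resolution $(P, d)$; see \cite{Ba}. The term $P_n$ has one summand
$\cO e_i \otimes e_{i'}\cO$, with generator $[\omega]$, for each $f$-path
$\omega$ of length $n$ from $i$ to $i'$, and
$$d[\alpha_1\cdots\alpha_n] = \alpha_1[\alpha_2\cdots\alpha_n]
+ (-1)^n[\alpha_1\cdots\alpha_{n-1}]\alpha_n.$$
It is a subcomplex of the bar resolution relative to the vertices. So $\sigma$
acts on it, and cup products are given by
$(uu')[\omega\omega'] = u[\omega]\,u'[\omega']$.

\begin{Proposition}\label{gysin}
There is a class $w \in \HH^2(A, Ay)$ such that each $A$-$A$-bimodule $M$ gives a
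long exact sequence
$$\HH^{n-2}(A, My^{-1}) \stackrel{\cdot w}{\longrightarrow} \HH^n(A, M)
\stackrel{\rho}{\longrightarrow} \HH^n(\cO, M)
\stackrel{\partial}{\longrightarrow} \HH^{n-1}(A, My^{-1}),$$
where $\rho$ is restriction along $\cO \to A$.
\end{Proposition}

{\it Proof:} The complex $\bar P = P/(PI + IP)$ consists of projective
$A$-$A$-bimodules, and $\Hom_{A^e}(\bar P, M) = \Hom_{\cO^e}(P, M)$. Both $PI$
and $IP$ are projective resolutions of $I$, and their intersection $IPI$ resolves
$I^2$. So the only homology of $PI + IP$ is
$(I \oplus I)/\{(a,-a) \mid a \in I^2\}$, in degree 0. It follows that $\bar P$
has just two homology groups, namely $H_0(\bar P) = A$ and
$H_1(\bar P) \cong I/I^2 = Ay$, where $a \in I$ corresponds to $(a,-a)$. We
obtain a triangle
$$Ay[1] \to \bar P \to A \stackrel{w}{\longrightarrow} Ay[2]$$
in the derived category of $A^e$. Now apply $\Hom(-, M[n])$, and use
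$\Ext^*_{A^e}(Ay, M) \cong \HH^*(A, My^{-1})$. $\Box$

\medskip

We need two descriptions of the map
$\Delta = \rho\partial : \HH^n(\cO, Ay^j) \to \HH^{n-1}(\cO, Ay^{j-1})$.

\begin{Lemma}\label{Delta}
\begin{enumerate}
\item If $D : \cO \to Ay^j$ is a derivation vanishing on the vertices, then
$\Delta$ sends its class to $\pm D(z)y^{-1}$.
\item If $u \in \HH^n(\cO, \cO y^j)$ has image $\bar u \in \HH^n(\cO, Ay^j)$,
then $\beta\Delta\bar u = \pm(u - \sigma u\sigma^{-1})$.
\end{enumerate}
\end{Lemma}

{\it Proof:} The formula $pz \mapsto pz - z\sigma^{-1}(p)$ defines a chain map of
bimodules $PI \to P$ which lifts the zero map $I \to \cO$. So it equals $dh + hd$
for some bimodule map $h$. Modulo $PI + IP$, the map $h$ anticommutes with $d$
and defines a morphism $I[1] \to \bar P$ in the derived category of $\cO^e$. On
$H_1$ this is $a \mapsto (a,-a)$, up to sign. As $\bar P$ has no homology above
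degree 1, a morphism $I[1] \to \bar P$ is determined by its effect on $H_1$.
Hence ours is, up to sign, the composite $I[1] \to (I/I^2)[1] \to \bar P$.
Therefore $\Delta$ sends a cocycle $u$ to the cocycle
$p \mapsto \pm u(h(pz))y^{-1}$.

For (1), take $p = \sum_i e_i \otimes e_i$, so that $dh(pz) = pz - zp$. The
cocycle belonging to $D$ takes the value $D(a)$ on any preimage of $ap - pa$, and
the claim follows. For (2), the cochain $p \mapsto u(h(pz))y^{-1}$ lifts
$\pm\Delta\bar u$ to $\cO y^{j-1}$. Since $ud = 0$, its coboundary sends $p$ to
$$u(pz - z\sigma^{-1}(p))\,y^{-1} = (u - \sigma u\sigma^{-1})(p)\,\pi. \qquad \Box$$

\subsection{Types and weights}\label{types}

Suppose that $\chi \leq 0$. Attach a disc to the graph $\Q$ along each $g$-orbit
and each $f$-orbit. This gives the closed orientable surface of the Brauer graph.
Remove the centre of each disc $F$, and make the centre of each disc $v$ a cone
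point of order $m_v$. The resulting orbifold has Euler characteristic $\chi$. Its
fundamental group $G$ is the quotient of $\pi_1(\Q)$ by the normal closure of the
$B_\alpha$. A choice of spanning tree gives each path $p$ a degree $|p| \in G$.
In this way $\cO$ and $A$ are $G$-graded, with $|z| = 1$, and we put $|y| = 1$.

Choose an arrow $\alpha$ in each orbit, and let $\gamma_v = |C_\alpha|$ and
$\gamma_F = |D_\alpha|$. We denote the conjugacy class of $\gamma_v^k$ by $(v,k)$
and that of $\gamma_F^{-b}$ by $(F,b)$. In particular $(F,0)$ is the trivial
class 1.

\begin{Lemma}\label{group}
\begin{enumerate}
\item The classes $1$, $(v,k)$ with $0 < k < m_v$, and $(F,b)$ with $b \geq 1$
are pairwise distinct.
\item Let $\chi < 0$ and $b \geq 5$. If $\gamma$ and $\gamma_F^{-b}\gamma$ both
lie in classes listed in {\rm (1)}, then $\gamma = \gamma_F^{-b'}$ for some
$b' \geq 0$.
\end{enumerate}
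\end{Lemma}

{\it Proof:} There is at least one puncture, so $G$ is the free product of a free
group and cyclic groups of orders $m_v$, generated by conjugates of the
$\gamma_v$. This separates the classes $1$ and $(v,k)$. If $\chi = 0$, then
either $G$ is infinite cyclic and the two elements $\gamma_F$ are its two
generators, or $G$ is infinite dihedral and the single element $\gamma_F$
generates the translations. In both cases (1) follows.

If $\chi < 0$, the orbifold has a hyperbolic structure of finite area, so $G$ is
a discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$; see \cite[Chapter 4]{Ka}.
Each $\gamma_F$ is parabolic and generates the stabilizer of its fixed point, and
different faces give inequivalent fixed points. So the non-trivial powers of the
various $\gamma_F$ have infinite order and are pairwise non-conjugate. This
proves (1). For (2), conjugate so that
$\gamma_F = \left(\begin{smallmatrix}1 & \pm1\\ 0 & 1\end{smallmatrix}\right)$,
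and let $c$ be the lower left entry of $\gamma$. The traces of $\gamma$ and
$\gamma_F^{-b}\gamma$ lie in $[-2,2]$ and differ by $\pm bc$, so $|c| < 1$.
Shimizu's lemma \cite{Sh} says that in this situation $c = 0$ or $|c| \geq 1$.
Hence $c = 0$ and $\gamma$ is a power of $\gamma_F$. Positive powers do not lie
in the listed classes. $\Box$

\medskip

Let $T$ be a conjugacy class of $G$. A homomorphism $u : X \to M$ of $G$-graded
bimodules has \emph{type} $T$ if
$u(X_\gamma) \subseteq \sum_{\gamma' \in T}M_{\gamma'\gamma}$ for all $\gamma$.
For an arbitrary $u$, projecting each $u(X_\gamma)$ to this subspace gives
another bimodule homomorphism, because $T$ is stable under conjugation. So if $X$
is finitely generated, then $u$ is uniquely a finite sum of homomorphisms of
distinct types. Applying this to graded projective resolutions, we decompose the
rings
$$\cH = \bigoplus_{j \in \mathbb Z}\HH^*(A, Ay^j), \qquad
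\cE = \bigoplus_{j \in \mathbb Z}\HH^*(\cO, Ay^j)$$
as $\cH = \bigoplus_T\cH_T$ and $\cE = \bigoplus_T\cE_T$. The sequence
(\ref{bock}) and the triangle in Proposition~\ref{gysin} are graded, so
$\beta$, $\rho$, $\partial$ and multiplication by $w$ preserve types. The formula
for the cup product on the bar resolution shows that
\begin{equation}\label{product}
\cH_T\,\cH_{T'} \subseteq \bigoplus_{T'' \subseteq TT'}\cH_{T''}.
\end{equation}

We use one more grading. Put $\kappa = -2\chi/|\cF| \geq 0$, and give the arrows
rational \emph{weights} so that
$$\wt(C_\alpha) = 1/m_v \quad (\alpha \in v), \qquad
\wt(D_\alpha) = (|F| - \kappa)/2 \quad (\alpha \in F).$$
This is possible because the arrows are the edges of a connected bipartite graph
on $\cV \sqcup \cF$, and the prescribed sums have the same total $s + \chi$ on
the two sides. Put $\wt(y) = 0$. Then $\cH$ and $\cE$ are graded by weight, the
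weight of a cochain being the amount by which it raises weights. As $\wt(z) = 1$,
the class $w$ has weight $-1$ and $\Delta$ raises weights by 1.

\section{The Hochschild cohomology groups}\label{groups}

In this section $\chi \leq 0$. Let $v_0$ be the number of $v \in \cV$ with
$m_v \neq 0$ in $K$. Put $\theta = 1$ if $v_0 = |\cV|$ and $\theta = 0$
otherwise. We read $t^\infty$ as 0.

\begin{Theorem}\label{series}
The series $\sum_{n \geq 0}\dim\HH^n(A)\,t^n$ is equal to
$$s + \frac{\sum_v(m_v - 1) + (s - v_0)t}{1-t}
+ \frac{(1+t)(1+\theta t)}{1-t^{2r}} + \sum_{F \in \cF}h_F(t),$$
where
$$h_F(t) = \frac{t^{n_F}(1+t)^2}{(1-t^{n_F})(1-t^{2r_F})}
+ (1+t)\sum_{\substack{b \geq 1\\ (-1)^{b|F|} = q_F}}t^{b|F|-1}.$$
\end{Theorem}

\begin{remark}
\begin{enumerate}
\item For a bipartite Brauer graph algebra with all $m_v \neq 0$ in $K$, the
theorem says that, for $n \geq 1$,
$$\dim\HH^n(A) = \sum_v(m_v - 2) + s + 2 + \sum_F\left(
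\left\lfloor\frac{n}{|F|}\right\rfloor + \left\lfloor\frac{n+1}{|F|}\right\rfloor\right).$$
The Hecke algebra of \cite{SchSn} has $s = 2$, multiplicities $2,1,2$ and one
face, of perimeter 4. We recover the dimensions $2k+3$, $2k+3$, $2k+3$, $2k+4$ in
the positive degrees $4k, \ldots, 4k+3$.
\item For the dihedral 2-group of order $4m$ in characteristic 2 we obtain
$4n + m + 3$, as in \cite{SW}. For the quantum exterior algebra with parameter
not a root of unity the series is $2 + 2t + t^2$, as in \cite{BGMS}.
\end{enumerate}
\end{remark}

The proof needs three preliminary results. By a \emph{pair} $(\omega, p)$ we mean
an $f$-path $\omega$ and a $g$-path $p$ with the same origin and terminus. We
identify it with the cochain sending $[\omega]$ to $py^j$ and the other
generators to 0. The pairs form a basis of $\Hom_{\cO^e}(P, \cO y^j)$. If
$\omega$ has length $n$, the differential is
$$\delta(\omega, p) = \sum_\alpha(\alpha\omega, \alpha p)
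- (-1)^n\sum_\alpha\sigma_\alpha^j\,(\omega\alpha, p\alpha),$$
where terms which are not pairs are omitted. For $k, b \geq 1$ we have
subcomplexes with the following bases, in which $e$ denotes the appropriate
trivial path:
$$\begin{array}{lll}
U^j: & (e_i, e_i),\ (\alpha, \alpha) & \mbox{for all vertices $i$ and arrows $\alpha$,}\\[2pt]
U^j_{v,k}: & (e, C_\alpha^k),\ (\alpha, C_\alpha^k\alpha) & \mbox{for $\alpha \in v$,}\\[2pt]
U^j_{F,b}: & (D_\alpha^b, e),\ (D_\alpha^b\alpha, \alpha) & \mbox{for $\alpha \in F$.}
\end{array}$$

\begin{Lemma}\label{order}
The complex $\Hom_{\cO^e}(P, \cO y^j)$ is the direct sum of these subcomplexes
and an exact complex. Moreover:
\begin{enumerate}
\item $H^*(U^j)$ has dimension $\epsilon_j$ in degree $0$ and $s + \epsilon_j$ in
degree $1$;
\item $H^*(U^j_{v,k})$ has dimension $1$ in degrees $0$ and $1$;
\item $H^*(U^j_{F,b})$ has dimension $1$ in degrees $b|F|$ and $b|F|+1$ if
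$q_F^j = (-1)^{b|F|}$, and is zero otherwise.
\end{enumerate}
\end{Lemma}

{\it Proof:} Call a pair \emph{reduced} if it is not in the list above, and its
two paths have neither a common first arrow nor a common last arrow. For a
reduced pair $(\omega, p)$ there are unique arrows $\alpha$, $\alpha'$ such that
$(\alpha\omega, \alpha p)$ and $(\omega\alpha', p\alpha')$ are pairs. Then
$(\alpha\omega\alpha', \alpha p\alpha')$ is also a pair. This is clear if neither
path is trivial. If $p$ is trivial, then $\omega$ is not a power of
$D_{f\alpha}$, so $\alpha' \neq f\alpha$ and $\alpha' = g\alpha$. If $\omega$ is
trivial, interchange $f$ and $g$. These four pairs are unlisted, and span a
subcomplex with terms of dimensions $1,2,1$ and non-zero differentials, which is
therefore exact.

Conversely, take an unlisted pair and cancel a common first arrow and a common
last arrow where these exist. (If both exist, then both paths have length at
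least 2, since otherwise the pair is listed.) The result is reduced, because
$f\alpha \neq g\alpha$ for all $\alpha$. So the quadruples partition the unlisted
pairs, which proves the first statement.

The 0-cocycles of $U^j$ are the solutions of (\ref{mu}), and $\Q$ has $2s$
arrows; this gives (1). In the other two complexes both terms have the same
dimension. In the given bases, their differentials send $(\lambda_\alpha)$ to
$(\lambda_{g\alpha} - \sigma_\alpha^j\lambda_\alpha)$ and to
$(\lambda_{f\alpha} - (-1)^{b|F|}\sigma_\alpha^j\lambda_\alpha)$ respectively.
Now (2) and (3) follow from $\prod_{\alpha \in v}\sigma_\alpha = 1$ and
$(-1)^{b|F|^2} = (-1)^{b|F|}$. $\Box$

\medskip

For a subspace of $\cE$, a superscript $j$ denotes its part with coefficients in
$Ay^j$.

\begin{Lemma}\label{E}
We have $\cE_T = 0$ unless $T$ is listed in Lemma~\ref{group}(1). If it is
listed, then $\cE_T = X_T \oplus Y_T$, where $X_T$ has a single weight
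$\lambda_T$ and $Y_T$ has weight $\lambda_T + 1$. These spaces and the maps
$\Delta : X_T^j \to Y_T^{j-1}$ are as follows.
\begin{enumerate}
\item If $T = 1$, then $\lambda_T = 0$ and $X^j_T = H^*(U^j)$. The space $Y^j_T$
has dimension $s$ and lies in degree $0$. The map $\Delta$ has rank
$v_0 - \theta\epsilon_j$.
\item If $T = (v,k)$, then $\lambda_T = k/m_v$, $X^j_T = H^*(U^j_{v,k})$ and
$Y_T = 0$.
\item If $T = (F,b)$, then $\lambda_T = b(\kappa - |F|)/2$,
$X^j_T = H^*(U^j_{F,b})$ and $Y^j_T \cong H^{*+1}(U^{j+1}_{F,b})$. The map
$\Delta$ is zero if $q_F^b = 1$, and bijective otherwise.
\end{enumerate}
\end{Lemma}

{\it Proof:} The type of a pair $(\omega, p)$ is the class of
$|p||\omega|^{-1}$. So the three kinds of subcomplex have types $1$, $(v,k)$ and
$(F,b)$, and (\ref{bock}) shows that no other type occurs. By
Lemma~\ref{group}(1), the only coincidences among these types come from
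$\gamma_v^{m_v} = 1$.

Multiplication by $\pi$ maps $U^{j+1}_{v,k}$ isomorphically onto
$U^j_{v,k+m_v}$, which gives (2). It maps $U^{j+1}$ into
$\bigoplus_vU^j_{v,m_v}$. The cokernel is zero in degree 1, and in degree 0 it is
the $s$-dimensional span of the $B_\alpha y^j$ in $Ay^j$. This gives the spaces
in (1).

To find the rank in (1), let $D$ be the derivation with
$D(\alpha) = d_\alpha\alpha y^j$, and put
$u_v = m_v\sum_{\alpha \in v}d_\alpha c_{g\alpha}^j$. Moving $y^j$ to the right
in the Leibniz rule gives $D(B_\alpha) = u_vc_\alpha^{-j}B_\alpha y^j$ for
$\alpha \in v$. So if $\alpha \in v$ and $\bar\alpha \in v'$ have origin $i$,
then in $Ay^j$ we have
$$e_iD(z) = (u_vc_\alpha^{-j} - u_{v'}c_{\bar\alpha}^{-j})\,c_\alpha B_\alpha y^j.$$
As $D$ varies, $(u_v)$ ranges over the $v_0$-dimensional space of vectors which
vanish wherever $m_v = 0$ in $K$. We have $D(z) = 0$ exactly when
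$u_v = c_\alpha^j\mu_{\bo(\alpha)}$ for all $v$ and all $\alpha \in v$, with
$\mu$ a solution of (\ref{mu}). Non-zero solutions vanish nowhere, so these
vectors form a subspace of dimension $\theta\epsilon_j$. Now apply
Lemma~\ref{Delta}(1).

In (3), the part of $\bigoplus_j\HH^*(\cO, \cO y^j)$ of type $T$ has the single
weight $\lambda_T$, so $\pi$ acts on it as zero. Thus (\ref{bock}) gives the
stated spaces, the isomorphism for $Y_T$ being $\beta$. The automorphism $\sigma$
acts on $U^j_{F,b}$ as $q_F^{-b}$. By Lemma~\ref{Delta}(2), the map
$\beta\Delta$ is multiplication by $\pm(1 - q_F^{-b})$. $\Box$

\medskip

Let $\cH_T(\lambda)$ be the part of $\cH_T$ of weight $\lambda$, and write
$\Delta_T$ for $\Delta : X_T \to Y_T$.

\begin{Proposition}\label{H}
We have $\cH_T = 0$ unless $T$ is listed in Lemma~\ref{group}(1). If it is
listed, then
$$\cH_T = \cH_T(\lambda_T + 1) \oplus \bigoplus_{i \geq 0}\cH_T(\lambda_T)\,w^i,$$
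and multiplication by $w^i$ is injective on $\cH_T(\lambda_T)$. Furthermore
$\rho$ maps $\cH_T(\lambda_T+1)$ isomorphically onto $Y_T$, and there is an exact
sequence
$$0 \to \Coker\Delta_T \stackrel{\cdot w}{\longrightarrow} \cH_T(\lambda_T)
\stackrel{\rho}{\longrightarrow} \Ker\Delta_T \to 0.$$
\end{Proposition}

{\it Proof:} By Proposition~\ref{gysin}, multiplication by $w$ is a bijection
$\cH_T(\lambda+1) \to \cH_T(\lambda)$ whenever $\cE_T$ vanishes in weight
$\lambda$. Suppose that $\cE_T$ vanishes in all the weights $\lambda + i$ with
$i \geq 0$. Then each element of $\cH_T(\lambda)$ is divisible by every power of
$w$, and so is zero because $w$ has degree 2. Together with Lemma~\ref{E}, this
gives the vanishing, the decomposition and the injectivity. The last two
statements are the long exact sequence in weights $\lambda_T + 1$ and
$\lambda_T$. $\Box$

\medskip

{\it Proof of Theorem~\ref{series}:} The ring $\HH^*(A)$ is the part of $\cH$
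with $j = 0$. Fix $T$, and let $k_i$ and $l_i$ be the Hilbert series of the
kernel and cokernel of $\Delta : X_T^{-i} \to Y_T^{-i-1}$. By
Proposition~\ref{H}, the type $T$ contributes the Hilbert series of $Y_T^0$ plus
$\sum_{i \geq 0}t^{2i}(k_i + t^2l_i)$.

For $T = 1$, the space $Y_T^0$ contributes $s$, and
$$k_i + t^2l_i = (s - v_0)(t + t^2) + \epsilon_i(1+t)(1+\theta t).$$
Each of the $\sum_v(m_v-1)$ types $(v,k)$ has $k_i = 1 + t$ and $l_i = 0$, and
so contributes $1/(1-t)$. This accounts for the first three terms.

Let $T = (F,b)$ and $n = b|F|$. The spaces $Y_T^0$ give the sum over $b$ in
$h_F$. If $q_F^b \neq 1$ then $k_i = l_i = 0$. The same holds if $q_F^b = 1$ and
$(-1)^n \neq 1$, for then $b$ is odd and no power of $q_F$ equals $-1$. In the
remaining case $n_F$ divides $n$. Then $k_i + t^2l_i$ is $t^n(1+t)^2$ if $r_F$
divides $i$, and zero otherwise. Summing over $n$ and $i$ gives the first term of
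$h_F$. $\Box$

\section{The conditions {\bf Fg1.} and {\bf Fg2.}}\label{fg}

Let $J(A)$ be the radical of $A$, and let $E(A) = \Ext^*_A(A/J(A), A/J(A))$.
Condition {\bf Fg1.} of \cite{EHSST} asks for a commutative Noetherian graded
subalgebra $H$ of $\HH^*(A)$ which contains $\HH^0(A)$. Condition {\bf Fg2.} asks
that $E(A)$ be finitely generated over $H$. In this section $\chi$ is arbitrary.

\begin{Theorem}\label{Fg}
If $r$ is finite, then $A$ satisfies {\bf Fg1.} and {\bf Fg2.}, and $\HH^*(A)$ is
a finitely generated algebra. The Krull dimension of $\HH^*(A)/\N$ is $1$ if
$\chi > 0$ and $2$ if $\chi \leq 0$.
\end{Theorem}

In the symmetric case $r \leq 2$. The finiteness conditions are preserved by
Morita equivalence and finite products, so we obtain the answer to the questions
of \cite{SchSn} and \cite{E}.

\begin{Corollary}\label{cor:ssb}
Every symmetric special biserial algebra over $K$ satisfies {\bf Fg1.} and
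{\bf Fg2.} Its Hochschild cohomology ring modulo nilpotence is finitely generated
of Krull dimension at most $2$, with equality exactly when the algebra has
infinite representation type.
\end{Corollary}

{\it Proof of Theorem~\ref{Fg}:} If $\chi > 0$ then $A$ is a Brauer tree algebra,
and so is periodic as a bimodule \cite{EH}. Hence $\HH^*(A)$ and $E(A)$ are
finite over the polynomial ring on a periodicity class. Suppose now that
$\chi \leq 0$.

Let $\mu$ be a non-zero solution of (\ref{mu}) with $j = -r$. Then
$u_0 = \sum_i\mu_ie_iy^{-r}$ is an invertible element of $\cH$ of degree 0. Put
$$W = u_0w^r \in \HH^{2r}(A).$$
Each $n_F$ is finite. Let $N$ be an even common multiple of them, and consider
$$\xi = \sum_\alpha(\alpha\,f\alpha\cdots f^{N-1}\alpha,\ e) \in \Hom_{\cO^e}(P_N, \cO).$$
This is a sum of cocycles in the complexes $U^0_{F,b}$ with $b|F| = N$. By
Lemma~\ref{E}(3) its image in $\cE$ is killed by $\Delta$. By
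Proposition~\ref{H}, this image is $\rho(x)$ for some $x \in \HH^N(A)$.

Let $M$ be a simple $A$-$A$-bimodule, say with $M = e_iMe_{i'}$. The complex
$\Hom_{\cO^e}(P, M)$ has zero differential, and has a basis indexed by the
$f$-paths from $i$ to $i'$. Left multiplication by $\xi$ prolongs each
non-trivial $f$-path by $N$ arrows, so it maps degree $n$ onto degree $n + N$ for
$n \geq 1$. Hence $\HH^*(\cO, M)$ is a finitely generated $K[x]$-module. By
Proposition~\ref{gysin}, so is its submodule
$\HH^*(A, M)/\HH^*(A, My^{-1})w$.

We apply this to the simple bimodules $M, My^{-1}, \ldots, My^{1-r}$. It shows
that each factor of the chain of left $K[x]$-modules
$$\HH^*(A, M) \supseteq \HH^*(A, My^{-1})w \supseteq \cdots \supseteq
\HH^*(A, My^{-r})w^r = \HH^*(A, M)W$$
is finitely generated. Since $W$ has positive degree, $\HH^*(A, M)$ is finitely
generated over $K[x, W]$. By induction on the length, the same holds for every
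finite-dimensional bimodule $M$.

Taking $M = A$ and $M = \Hom_K(A/J(A), A/J(A))$, we see that $\HH^*(A)$ and
$E(A)$ are finite over $K[x, W]$. So we may take $H$ to be generated by
$\HH^0(A)$, $x$ and $W$. The Krull dimension is the order of the pole at $t = 1$
of the series in Theorem~\ref{series}, and this is 2. $\Box$

\medskip

The results of \cite[Theorems 2.5 and 5.3]{EHSST} now apply to all these
algebras.

\begin{Proposition}
Let $M$ be an indecomposable module over a symmetric special biserial algebra.
The dimension of its support variety equals its complexity. The variety is
trivial exactly when $M$ is projective, and is a line exactly when $M$ is
periodic.
\end{Proposition}

\section{The Hochschild cohomology ring modulo nilpotence}\label{nilpotence}

Let $\cF_0$ be the set of faces for which $q_F$ is a root of unity. Consider the
commutative graded ring
$$K[{\sf w}, x_F \mid F \in \cF_0]/(x_Fx_{F'} \mid F \neq F'),
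\qquad \deg{\sf w} = 2, \quad \deg x_F = n_F.$$
Let $R$ be the subring spanned by the monomials ${\sf w}^i$ with $r \mid i$, and
the monomials $x_F^a{\sf w}^i$ with $a \geq 1$ and $r_F \mid i$. If $r = 1$ it is
the whole ring.

\begin{Theorem}\label{ring}
If $\chi < 0$, then $\HH^*(A)/\N \cong R$ as graded algebras.
\end{Theorem}

{\it Proof:} Define the \emph{height} of an element of degree $n$ and weight
$\lambda$ to be $n + 2\lambda$. This is a grading of the ring $\cH$ in which $w$
has height 0. By Lemma~\ref{E} and Proposition~\ref{H}, the heights occurring in
type $(F,b)$, for $b \geq 0$, are among $b\kappa$, $b\kappa + 1$ and
$b\kappa + 2$. Those occurring in type $(v,k)$ lie strictly between 0 and 3. We
call an element \emph{leading} if it has type $(F,b)$ and height $b\kappa$ for
some $F$ and some $b \geq 0$.

Let $\cI$ be the sum of the parts of $\HH^*(A)$ of type $(F,b)$ with $b \geq 5$.
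Heights in the other types are bounded. Therefore:
\begin{equation}\label{power}
\mbox{every element of $\HH^*(A)$ of positive height has a power in $\cI$.}
\end{equation}
For $b \geq 5$, we deduce from (\ref{product}) and Lemma~\ref{group}(2) that
\begin{equation}\label{rule}
\cH_{(F,b)}\,\cH_T \subseteq
\left\{\begin{array}{ll}
\cH_{(F,b+b')} & \mbox{if $T = (F,b')$ with $b' \geq 0$,}\\
0 & \mbox{otherwise.}
\end{array}\right.
\end{equation}

Suppose that $u \in \HH^*(A)$ is homogeneous for degree, type and height, and is
not leading. If $u'$ has type $(F,b)$ with $b \geq 5$, then $u'u^3 = 0$. Indeed,
by (\ref{rule}) we may assume that $u$ has type $(F,b')$. Then $u'u^3$ has type
$(F, b+3b')$ and lies in heights at least $(b+3b')\kappa + 3$. So $\cI u^3 = 0$,
and $u$ is nilpotent by (\ref{power}). Thus the leading elements span
$\HH^*(A)/\N$.

We next choose a basis for their span. Fix an arrow $\alpha_F$ in each
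$F \in \cF_0$. If $r$ is finite, take $\mu$, $u_0$ and $W$ as in the proof of
Theorem~\ref{Fg}, and choose $\eta_F \in K$ with
$\eta_F^r = \mu_{\bo(\alpha_F)}$. Otherwise put $\eta_F = 1$. Let $a \geq 1$ and
$r_F \mid i$, and put $b = ab_F$. The complex $U^{-i}_{F,b}$ has a unique cocycle
of degree $an_F$ in which $(D_{\alpha_F}^b, e)$ has coefficient $\eta_F^i$. By
Proposition~\ref{H}, its image in $\cE$ is the restriction of a unique leading
element $\xi_{F,a,i} \in \HH^{an_F}(A, Ay^{-i})$ of type $(F,b)$. Define a linear
map $\psi : R \to \HH^*(A)$ by
$$\psi(1) = 1, \qquad \psi({\sf w}^{kr}) = W^k, \qquad
\psi(x_F^a{\sf w}^i) = \xi_{F,a,i}\,w^i.$$
By Proposition~\ref{H} and the proof of Theorem~\ref{series}, $\psi$ is a
bijection onto the span of the leading elements of $\HH^*(A)$.

Suppose that $ab_F \geq 5$. By (\ref{rule}), the products
$\xi_{F,a,i}\,\xi_{F,a',i'}$ and $\xi_{F,a,i}\,u_0$ are leading. Applying $\rho$
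and the formula for cup products on $P$, we find that they are
$\xi_{F,a+a',i+i'}$ and $\xi_{F,a,i+r}$. Also
$\xi_{F,a,i}\,\xi_{F',a',i'} = 0$ for $F' \neq F$. Elements of $\psi(R)$ commute
with $w$, since $\HH^*(A)$ is graded central in $\cH$ and they have even degree
unless $\kar K = 2$. So if $R'$ is the ideal of $R$ spanned by the monomials
$x_F^a{\sf w}^i$ with $ab_F \geq 5$, then
\begin{equation}\label{table}
\psi(p)\psi(p') = \psi(pp') \qquad \mbox{for $p \in R'$ and $p' \in R$.}
\end{equation}

Now let $p', p''$ be any monomials in $R$, and put
$u = \psi(p')\psi(p'') - \psi(p'p'')$. If both are powers of ${\sf w}$ then
$u = 0$. Otherwise $u$ has positive height, because $\kappa > 0$, and
$\psi(R')u = 0$ by (\ref{table}). Since $\cI \subseteq \psi(R') + \N$, it follows
from (\ref{power}) that $u$ is nilpotent. Hence $\psi$ induces a surjective
algebra homomorphism $R \to \HH^*(A)/\N$.

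If $\cF_0$ is empty then $R = K$ and we are done. Otherwise, for $0 \neq p \in R$
there is a face $F \in \cF_0$ with $x_F^5p^k \neq 0$ for all $k$. By
(\ref{table}), $\psi(x_F^5)\psi(p)^k = \psi(x_F^5p^k) \neq 0$. So $\psi(p)$ is
not nilpotent, and the homomorphism is injective. $\Box$

\medskip

Thus, for a Brauer graph algebra with $\chi < 0$, the variety of $\HH^*(A)$ has
one irreducible component for each face, and any two components meet in the same
line.

\begin{Corollary}\label{cor:criterion}
Let $\chi$ be arbitrary.
\begin{enumerate}
\item The algebra $A$ satisfies {\bf Fg1.} and {\bf Fg2.} if and only if $r$ is
finite.
\item The ring $\HH^*(A)/\N$ fails to be finitely generated if and only if
$r = \infty$ and some $q_F$ is a root of unity.
\end{enumerate}
\end{Corollary}

{\it Proof:} By Theorem~\ref{Fg} we may assume that $r = \infty$. The scalars
$\sigma_\alpha$ define a character of $\pi_1(\Q)$ of order $r$ which is trivial
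on the $C_\alpha$. So the Brauer graph is not a tree, and $\chi \leq 0$.

If $\chi = 0$, then each $\gamma_F$ generates $G$, so no $q_F$ is a root of
unity. Here $\kappa = 0$, so heights are bounded and elements of positive height
are nilpotent. By Proposition~\ref{H}, only the scalars in $\HH^*(A)$ have height
0. Hence $\HH^*(A)/\N = K$. If $\chi < 0$ and $\cF_0$ is empty, the same holds by
Theorem~\ref{ring}. If $\chi < 0$ and $F \in \cF_0$, then $R$ has the quotient
$K \oplus x_FK[x_F, {\sf w}^{r_F}]$, which is not finitely generated. This proves
(2).

The finiteness conditions imply that $\HH^*(A)$ is finitely generated
\cite{EHSST}. If also $\HH^*(A)/\N = K$, they force $E(A)$ to be
finite-dimensional. This is impossible since $A$ is selfinjective and not
semisimple, and (1) follows. $\Box$

\begin{example}
Let $\Q$ have arrows $a_0, a_2 : 1 \to 2$ and $a_1, a_3 : 2 \to 1$, with indices
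modulo 4, and let $q \in K^*$ not be a root of unity. Let $A$ be given by the
relations
$$a_ia_{i-1} = 0, \qquad a_0a_1a_2a_3 = q\,a_2a_3a_0a_1, \qquad
a_1a_2a_3a_0 = a_3a_0a_1a_2.$$
This algebra has dimension 16 and is weakly symmetric and special biserial, hence
tame. Both $g : a_i \mapsto a_{i+1}$ and $f : a_i \mapsto a_{i-1}$ have a single
orbit, so $\chi = -1$ and $q_F = 1$. The parallel arrows $a_0$ and $a_2$ have
$\sigma_{a_2}/\sigma_{a_0} = q$, so $r = \infty$. Therefore
$$\HH^*(A)/\N \cong K \oplus xK[x, {\sf w}], \qquad \deg x = 4, \quad \deg{\sf w} = 2,$$
and this ring is not finitely generated.
\end{example}

\subsection{Arbitrary tame algebras}

A finite-dimensional algebra $\Lambda$ is tame if, for each $d$, there are
finitely many $K[t]$-$\Lambda$-bimodules, free of finite rank over $K[t]$, whose
specializations at points of $K$ include all indecomposable modules of dimension
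at most $d$. We include the algebras of finite type. Finite generation can fail
for such algebras by the example, but the other half of the question of
\cite{SchSn} has a general answer.

\begin{Theorem}\label{Krull}
If $\Lambda$ is any tame algebra, then $\HH^*(\Lambda)/\N$ has Krull dimension at
most $2$.
\end{Theorem}

{\it Proof:} Suppose not. Then the commutative ring $\HH^*(\Lambda)/\N$ has a
quotient domain of transcendence degree at least 3. So there are homogeneous
classes $\zeta_0, \zeta_1, \zeta_2$ which are algebraically independent modulo
$\N$. Their degrees are positive, and after taking powers we may assume that they
are equal and even. Let $S = \Lambda/J(\Lambda)$. The kernel of
$\HH^*(\Lambda) \to \Ext^*_\Lambda(S,S)$ lies in $\N$ \cite[Section 4]{SS}, so
the polynomial ring $K[\zeta] = K[\zeta_0, \zeta_1, \zeta_2]$ embeds in
$\Ext^*_\Lambda(S,S)$.

Let $L$ be an algebraic closure of a rational function field $K(t_1, t_2)$, and
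put $\eta_i = \zeta_i - t_i\zeta_0$ for $i = 1,2$. The prime ideal
$\mathfrak p = (\eta_1, \eta_2)$ of $L[\zeta]$ meets $K[\zeta]$ in zero. For a
bounded complex $X$ of finite-dimensional modules over
$\Lambda_L = L \otimes_K \Lambda$, define
$$\Phi(X) = \Ext^*_{\Lambda_L}(X, S_L) \otimes_{K[\zeta]} K(\zeta).$$
This functor turns triangles into exact sequences of $L[\zeta]$-modules, and it
vanishes on projective modules. Moreover $\Phi(S_L)$ is a non-zero free module
over $L \otimes_K K(\zeta)$, and in this ring $\eta_1, \eta_2$ is a regular
sequence generating a proper ideal. Let $X_1$ be the cone of $\eta_1$ acting on
$S_L$, and let $X_2$ be the cone of $\eta_2$ acting on $X_1$. Then
$\Phi(X_2) \cong \Phi(S_L)/\mathfrak p\Phi(S_L) \neq 0$. Replacing $X_2$ by a
high syzygy and passing to a summand, we obtain an indecomposable
$\Lambda_L$-module $M$ such that $\Phi(M)$ is non-zero and is killed by
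$\mathfrak p$.

Let $d = \dim_LM$. By tameness, the variety of $d$-dimensional $\Lambda$-modules
is covered by the images of finitely many morphisms from varieties
$\mathrm{GL}_d \times \mathbb A^k$, given by direct sums of the one-parameter
families. This remains true for points over $L$. As $M$ is indecomposable, it is
a specialization of one family at some $a \in L$. So it is defined over
$L' = K(a)$, and $\Phi(M) \cong L \otimes_{L'} \Phi'$ for a non-zero
$L'[\zeta]$-module $\Phi'$.

Let $\mathfrak a$ be the annihilator of $\Phi'$. Then $L \otimes_{L'}\mathfrak a$
is the annihilator of $\Phi(M)$ and contains $\mathfrak p$. So
$L'[\zeta]/\mathfrak a$ has Krull dimension at most 1. The non-zero elements of
$K[\zeta]$ act invertibly on $\Phi'$, so there is a prime
$\mathfrak q \supseteq \mathfrak a$ which meets $K[\zeta]$ in zero. The domain
$L'[\zeta]/\mathfrak q$ has transcendence degree at most 2 over $K$, yet it
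contains $K[\zeta_0, \zeta_1, \zeta_2]$. This is a contradiction. $\Box$

\parskip0pt

\end{document}
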